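\documentclass[twocolumn,english,aps]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\begin{document}

\title{Global isochronal synchronization of delay-coupled networks:\\
the exact threshold and the role of self feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider networks of identical, incrementally stable nodes with
arbitrary topology and any finite number of coupling delays. We derive
the exact node gain below which all such nodes synchronize isochronally
from every initial condition, and we classify the networks for which
this threshold is infinite. Without self feedback, the best threshold of
a large strongly connected network with $d\ge2$ inputs per node lies
between $2^d-1$ and $8(2^d-1)$. With self feedback at only two nodes,
$2N$ links synchronize $N$ nodes at every gain and delay, and both
numbers are minimal for strongly connected networks. We apply the
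results to Ikeda oscillators and to pump coupled lasers.
\end{abstract}
\maketitle

\section{Introduction}

Oscillators that exchange delayed signals often lock with a time lag, so
that one leads and another follows \cite{Heil}. The lag can be removed
by a relay \cite{Fischer} or by delayed self feedback \cite{Klein,SS}.
Schwartz and Shaw \cite{SS} explained the second mechanism for globally
coupled nodes. When feedback and coupling are matched, all nodes receive
one signal, and the delay terms cancel from the transverse variational
equation. They computed the sum of the transverse Lyapunov exponents for
a laser model and found stable synchrony numerically for two and three
lasers. They left open how the method can be extended to large networks.

Much of the later theory rests on the master stability function
\cite{PC}. For one long delay, it predicts stable chaotic synchrony when
the driven node is stable and the transverse eigenvalues $\gamma$ of the
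coupling matrix obey $|\gamma|<e^{-\lambda_m\tau}$, where $\lambda_m$ is
the largest exponent of the synchronous motion
\cite{Flunkert,Englert,Heiligenthal}. The best networks are then those
with all $\gamma=0$, the analogues of the optimal networks of \cite{NM}.
Equilibria and periodic orbits are treated rigorously in \cite{Maia},
and phase-locked states of heterogeneous networks in \cite{Barioni}.
These criteria are local. Global synchronization has been proved under
sufficient conditions on the coupling \cite{Wu,Steur} and, without
delay, by contraction through nested synchrony subspaces \cite{Russo}.

This leaves the questions of which networks synchronize from every
initial condition, how sparse they can be, and how much self feedback
they need. To our knowledge, no exact global criterion has been
published for general networks with several delays.

In this letter, we answer these questions for nodes that forget their
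initial state when driven. We obtain: 1. The exact global threshold of
any network. 2. All networks whose threshold is infinite. 3. The fewest
links and feedback loops that such networks need. 4. The least feedback
strength that they need, and, within a factor of 8, the best threshold
attainable without feedback. No assumption of long delay is made, and
the synchronous motion may be chaotic.

We consider $N\ge2$ nodes with states $x_i$, inputs $u_i$ and outputs
$y_i$:
\begin{gather}
\dot x_i=F(x_i,u_i),\qquad y_i=g(x_i),\label{node}\\
u_i(t)=\sum_{p=1}^{P}\sum_{j=1}^{N}G^{(p)}_{ij}\,y_j(t-\tau_p).
\label{net}
\end{gather}
Here $0<\tau_1<\dots<\tau_P=\tau$, and $F$ and $g$ are Lipschitz. Inputs
and outputs lie in one finite-dimensional space with any norm. Put
$G=\sum_pG^{(p)}$, and write $G_i$ for its $i$th row. A nonzero $G_{ij}$
is a link from $j$ to $i$, and $G_{ii}$ is the self feedback. The
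network has in-degree $d$ if each row of $G$ has at most $d$ nonzero
entries. It \emph{synchronizes globally} if $x_i(t)-x_j(t)\to0$ for all
$i,j$ and all continuous initial histories.

Two hypotheses are used. (H1): Each $G^{(p)}$ is nonnegative with
constant row sum $r_p$, and $\sum_pr_p=1$. This makes the synchronized
state invariant, with the overall coupling strength absorbed in $F$.
(H2): The node has \emph{gain at most} $\Gamma$. That is, there are
$C,\nu>0$ such that any two driven trajectories satisfy
\begin{align}
|x-x'|(t)&\le Ce^{-\nu t}|x-x'|(0)+C\sup_{[0,t]}|u-u'|,\label{hx}\\
|y-y'|(t)&\le Ce^{-\nu t}|x-x'|(0)+\Gamma\sup_{[0,t]}|u-u'|.\label{hy}
\end{align}
This is incremental input-to-state stability \cite{Angeli}. For
$\Gamma>1$ it allows delay-induced chaos. The architecture of \cite{SS}
is $P=1$, $G_{ij}=1/N$.

The threshold is defined by a transport problem. Let $D$ be a
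pseudometric on the nodes, so distinct nodes may be at distance zero.
Let $\mathcal L_D$ be the set of $\phi\in\mathbb R^N$ with
$|\phi_k-\phi_l|\le D_{kl}$ for all $k,l$. For nonnegative vectors
$\mu,\mu'$ of equal sum, Kantorovich duality states that
\begin{equation}
W_D(\mu,\mu')\equiv\min_c\sum_{k,l}c_{kl}D_{kl}
=\max_{\phi\in\mathcal L_D}(\mu-\mu')\cdot\phi,\label{W}
\end{equation}
where the plans $c\ge0$ have row sums $\mu$ and column sums $\mu'$.
Define
\begin{gather}
(TD)_{ij}=\sum_pW_D\big(G^{(p)}_i,G^{(p)}_j\big),\\
\theta=\inf_{D}\max_{i\ne j}\frac{(TD)_{ij}}{D_{ij}},\qquad
\Gamma_c=\frac1\theta,\label{theta}
\end{gather}
with the infimum taken over metrics. For one matrix, the ratio in
Eq.~\ref{theta} is the contraction coefficient used for Markov chains
\cite{Dobrushin,Ollivier}.

The map $T$ sends pseudometrics to pseudometrics, and it is continuous,
monotone and homogeneous. Let $D^0_{ij}=1$ for all $i\ne j$. Then
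$TD^0\le D^0$, so $\theta\le1$. We need two facts of Perron--Frobenius
type \cite{LN}. First, for a pseudometric $D\ne0$,
\begin{equation}
TD\ge\lambda D\quad\Longrightarrow\quad\theta\ge\lambda.\label{lower}
\end{equation}
Indeed, let $D'$ be a metric with $TD'\le\rho D'$, scaled so that
$D\le D'$ with equality at some pair of distinct nodes. At that pair,
$\lambda D\le TD\le\rho D'$ gives $\lambda\le\rho$.

Second, some pseudometric $D\ne0$ satisfies
\begin{equation}
TD=\theta D.\label{eigen}
\end{equation}
To see this, apply Brouwer's theorem on the pseudometrics whose entries
sum to one. For each $\delta>0$ it gives a solution of
$TD_\delta+\delta D^0=\lambda_\delta D_\delta$. This $D_\delta$ is a
metric, so $\lambda_\delta\ge\theta$. A limit point as $\delta\to0$ has
$TD=\lambda D$ with $\lambda\ge\theta$, and Eq.~\ref{lower} gives
$\lambda=\theta$.

\medskip
(R1): \emph{If $\Gamma<\Gamma_c$, the network synchronizes globally for
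every node of gain at most $\Gamma$. If $\Gamma>\Gamma_c$, there is an
autonomous node of gain at most $\Gamma$, with scalar input and output,
for which the network has an unsynchronized periodic solution.}
\medskip

The threshold therefore depends on which links share a delay, but not on
the values of the delays.

The first statement follows from a small-gain argument. Choose a metric
with $TD\le\rho D$ and $\rho\Gamma<1$, and put
$\ell(t)=\max_{i\ne j}|y_i-y_j|(t)/D_{ij}$. With optimal plans $c^{(p)}$
for rows $i$ and $j$,
\[
(u_i-u_j)(t)=\sum_{p,k,l}c^{(p)}_{kl}\,(y_k-y_l)(t-\tau_p),
\]
so $|u_i-u_j|(t)\le\rho D_{ij}\max_p\ell(t-\tau_p)$. Equation \ref{hy},
started at any $t_0\ge0$, gives
\[
\ell(t)\le C(t_0)e^{-\nu(t-t_0)}+\rho\Gamma\sup_{[t_0-\tau,t]}\ell .
\]
The case $t_0=0$ shows that $\ell$ is bounded. Letting $t\to\infty$ and
then $t_0\to\infty$ gives $\limsup\ell\le\rho\Gamma\limsup\ell$. Hence
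$\ell\to0$ and $u_i-u_j\to0$. Equation \ref{hx}, started at large $t_0$,
then gives $x_i-x_j\to0$.

For the second statement, we first construct periodic signals that obey
Eq.~\ref{net}, and then a node that produces them. Take $D$ from
Eq.~\ref{eigen}, and fix $0<\delta<1/3$ with
\begin{equation}
1+2\delta\le\Gamma\theta(1-3\delta).\label{slack}
\end{equation}
Write $\|f\|=\sup_t|f(t)|$ and $f^\sigma(t)=f(t+\sigma)$.

For each ordered pair $i\ne j$ choose a time $t_{ij}$, in such a way
that all the numbers $t_{ij}-\tau_p$ are distinct. Using disjoint bumps
with values in $[0,1]$, choose a smooth, compactly supported curve
$v(t)\in\mathcal L_D$ such that $v(t_{ij}-\tau_p)$ attains the maximum
in Eq.~\ref{W} for $G^{(p)}_i$ and $G^{(p)}_j$. Put
$w(t)=\sum_pG^{(p)}v(t-\tau_p)$. Then
\begin{equation}
\|v_i-v_j\|\le D_{ij},\qquad\|w_i-w_j\|=\theta D_{ij},\label{vw}
\end{equation}
where the second norm is attained at $t_{ij}$.

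Since the node must be autonomous, we add a large common signal that
serves as a clock. Let $\chi$ be smooth, of least period 1, and zero on
$[-1/4,1/4]$. There are $c_1,c_2>0$ with
$\|\chi-\chi^\sigma\|\ge c_1|\sigma|$ and
$\|\dot\chi-\dot\chi^\sigma\|\le c_2|\sigma|$ for $|\sigma|\le1/2$. Put
$q(t)=\chi(t/L)$ and $\bar q(t)=\sum_pr_pq(t-\tau_p)$, and from now on
let $|\sigma|\le L/2$. The function $f=q-q^\sigma$ satisfies
$\|\dot f\|\le c_2\|f\|/(c_1L)$, and it differs from
$\bar q-\bar q^\sigma$ by at most $\tau\|\dot f\|$. For large $L$,
therefore,
\[
\|\bar q-\bar q^\sigma\|\ge(1-\delta)\|q-q^\sigma\| .
\]
Take $L$ so large that, in addition, $v$ and $w$ are supported in
$|t|<L/4-\tau-1$. Extend $v$ and $w$ with period $L$. For any $A>0$,
\[
y_i=v_i+Aq,\qquad u_i=w_i+A\bar q
\]
satisfy Eq.~\ref{net}.

Let $m=\max(D_{ij},A\|q-q^\sigma\|)$, and write
\[
y_i-y_j^\sigma=(v_i-v_j)+A(q-q^\sigma)+(v_j-v_j^\sigma),
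\]
and likewise for $u$. The last term is $O(|\sigma|)$. If $|\sigma|\le1$,
the first two terms have disjoint supports. If $|\sigma|>1$, then
$D_{ij}$ and the first term are also $O(|\sigma|)$. In both cases, with
$K$ independent of $A$,
\begin{align*}
\|y_i-y_j^\sigma\|&\le m+K|\sigma|,\\
\|u_i-u_j^\sigma\|&\ge(1-\delta)\theta m-K|\sigma| .
\end{align*}
As $m\ge Ac_1|\sigma|/L$, we can fix $A$ so that
$K|\sigma|\le\delta\theta m$. Then, for all $i,j,\sigma$, including
$i=j$,
\begin{equation}
\begin{aligned}
\|y_i-y_j^\sigma\|&\le(1+\delta)m,\\
\|u_i-u_j^\sigma\|&\ge(1-2\delta)\theta m.
\end{aligned}\label{shift}
\end{equation}
The time derivatives of both differences are at most $K'm$, with $K'$
independent of $i,j,\sigma$. This is because
$m\ge\max(D_{ij},Ac_1|\sigma|/L)$, while Eq.~\ref{vw} gives $v_i=v_j$
and $w_i=w_j$ whenever $D_{ij}=0$.

The node is a chain of $M=\lceil\alpha L\rceil$ low pass filters
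followed by a nonlinearity:
\begin{equation}
\begin{aligned}
\dot\xi_k&=\alpha(\xi_{k-1}-\xi_k),\quad 1\le k\le M,\quad\xi_0=u,\\
\dot y&=\alpha\,[\,h(\xi_1,\dots,\xi_M)-y\,].
\end{aligned}\label{chain}
\end{equation}
Each filter has a nonnegative impulse response of integral one. So (H2)
holds if $h$ is $\Gamma$-Lipschitz in the maximum norm.

The periodic response $\xi_k(t)$ to an $L$-periodic input $f$ is the
average of $f(t-s)$ over a gamma distribution in $s$, with mean
$k/\alpha$ and standard deviation $\sqrt k/\alpha$. The points
$t-k/\alpha$ are $1/\alpha$-dense modulo $L$. Hence, at every $t$,
\[
\max_k|\xi_k(t)|\ge\|f\|-(\sqrt M+1)\|\dot f\|/\alpha .
\]
Let $\xi^{(i)}$ be the periodic response to $u_i$, and take
$f=u_i-u_j^\sigma$. For large $\alpha$, uniformly in $i,j,t,\sigma$,
\[
|\xi^{(i)}(t)-\xi^{(j)}(t+\sigma)|_\infty\ge(1-3\delta)\theta m .
\]
Now prescribe $h(\xi^{(i)}(t))=y_i(t)+\dot y_i(t)/\alpha$. By
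Eq.~\ref{shift}, the values at $\xi^{(i)}(t)$ and $\xi^{(j)}(t+\sigma)$
differ by at most $(1+2\delta)m$ for large $\alpha$. By
Eq.~\ref{slack}, $h$ is well defined and $\Gamma$-Lipschitz on these
curves. A real Lipschitz function on a subset of a metric space extends
to the whole space with the same constant \cite{McShane}. With this
extension, $(\xi^{(i)},y_i)$ is a periodic solution of the network. It
is not synchronized, since $u_i\ne u_j$ when $D_{ij}>0$. This proves
(R1).

As in \cite{SS}, the coupling in Eq.~\ref{chain} is linear and acts
through a single variable. If vector signals are allowed, synchrony can
also fail on an open set of histories. Let $\theta(G)$ be defined by
Eq.~\ref{theta} for the single matrix $G$. Adding plans shows that
$\theta(G)\le\theta$, with equality for one delay. Suppose that
$\Gamma\theta(G)>1$, and take $D$ from Eq.~\ref{eigen} for $G$. Let the
vector $y_k$ list the $k$th entries of maximizers in Eq.~\ref{W}, one
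for each pair of rows of $G$, and put $u_i=\sum_kG_{ik}y_k$. In the
maximum norm,
\[
|y_i-y_j|\le D_{ij},\qquad|u_i-u_j|=\theta(G)D_{ij}.
\]
The map equal to $y_i$ on a sufficiently small ball about each $u_i$ is
then $\Gamma$-Lipschitz. Extend it componentwise to a map $g$. For the
node $\dot x=u-x$, $y=g(x)$, the unsynchronized steady state $x_i=u_i$
is exponentially stable at all delays.

As an example, take global coupling $\kappa>0$ and self feedback
$\kappa_f\ge0$ at one delay, normalized as in (H1). Rows $i$ and $j$
differ only in columns $i$ and $j$, so $T$ is a multiple of the identity
and
\[
\Gamma_c=\frac{(N-1)\kappa+\kappa_f}{|\kappa_f-\kappa|}.
\]
The matching $\kappa_f=\kappa$ of \cite{SS} makes the threshold
infinite.

To find all networks with this property, let $\sim_0$ denote equality of
nodes. Put $i\sim_{k+1}j$ if, at each delay, $i$ and $j$ receive the
same total weight from each class of $\sim_k$. In other words, we merge
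nodes with identical inputs and repeat. The same operation is the state
amalgamation of symbolic dynamics \cite{Williams}. We call the network
\emph{collapsible} if a single class is reached.

\medskip
(R2): \emph{A network synchronizes globally for every node of finite
gain if and only if it is collapsible. In that case
$\operatorname{tr}G^{(p)}=r_p$, so every delay in use must occur in a
self feedback loop. If all $G^{(p)}$ are symmetric, the only collapsible
network is $G^{(p)}_{ij}=r_p/N$.}
\medskip

To prove this, note that $W_D(\mu,\mu')=0$ exactly when $\mu$ and $\mu'$
give equal weight to each class of nodes at distance zero. By induction,
$i\sim_kj$ exactly when $(T^kD^0)_{ij}=0$. The sequence $T^kD^0$ is
nonincreasing, so classes only merge, and the process stops within $N-1$
steps. If one class is reached, then $T^kD^0=0$. The $D$ of
Eq.~\ref{eigen} is at most a multiple of $D^0$, so $\theta^kD=0$ and
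$\theta=0$. Otherwise, for large $k$, $D=T^kD^0$ is nonzero and has the
same zeros as $TD$. Then $TD\ge\lambda D$ for some $\lambda>0$, and
$\theta>0$ by Eq.~\ref{lower}. The equivalence now follows from (R1).

Next, let $\gamma$ be a transverse eigenvalue of $G^{(p)}$, so that
$G^{(p)}\phi=\gamma\phi+\mathrm{const}$ for a nonconstant complex vector
$\phi$. For $D_{kl}=|\phi_k-\phi_l|$, the triangle inequality gives
$TD\ge|\gamma|D$. This is the usual coupling bound \cite{Ollivier,BK},
\begin{equation}
\theta\ge|\gamma|,\label{spec}
\end{equation}
and it holds for the transverse eigenvalues of $G$ as well. If
$\theta=0$, the spectrum of $G^{(p)}$ is therefore $r_p,0,\dots,0$. This
gives the trace, and in the symmetric case it determines the matrix,
which proves (R2).

Thus the architecture of \cite{SS} cannot be thinned while the weights
remain symmetric. Quantitatively, a symmetric $G$ of in-degree $d<N$ has
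$1+(N-1)\theta^2\ge\operatorname{tr}G^2\ge N/d$, so
\begin{equation}
\Gamma_c\le\sqrt{d(N-1)/(N-d)} .\label{sym}
\end{equation}

The spectrum gives only an upper bound on $\Gamma_c$, as the winning
streak chain \cite{LPW} shows. Let node $i\in\{0,\dots,n\}$ receive
weight $\omega$ from node $0$ and weight $1-\omega$ from node
$\min(i+1,n)$. The nodes $n-k,\dots,n$ are equivalent under $\sim_k$, so
$\Gamma_c=\infty$. Now reverse all links by setting
$\hat G_{ij}=\pi_jG_{ji}/\pi_i$, where $\pi_i=\omega(1-\omega)^i$ for
$i<n$ and $\pi_n=(1-\omega)^n$. The matrix $\hat G$ has the same Jordan
form as $G$. In terms of unit vectors, its rows are
\[
\pi,\quad e_0,\quad\dots,\quad e_{n-2},\quad
\omega e_{n-1}+(1-\omega)e_n .
\]
Any two rows share weight at most $\omega+(1-\omega)^n$. With
$\omega=(\ln n)/n$, Eq.~\ref{lower} applied to $D^0$ gives
$\theta\ge1-(1+\ln n)/n$. So $\Gamma_c\to1$, the worst possible value,
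although all transverse eigenvalues vanish.

We now turn to large sparse networks. A leader that broadcasts to all
nodes is collapsible for a trivial reason. We exclude it by requiring
strong connectivity, so that every node influences every other.

\medskip
(R3): \emph{A strongly connected collapsible network has at least $2N$
links, of which at least two are self feedback loops. For every $N\ge2$,
both numbers are attained by a network with one delay and equal weights,
in which each node feeds at most four nodes.}
\medskip

For the lower bound, consider the last partition with more than one
class. All nodes receive the same weight from any given class, and this
weight is positive by strong connectivity. Hence every node has at least
two inputs. In particular $G_{ii}<1$, and $\operatorname{tr}G=1$ forces
two loops.

For the construction, let $k=\lfloor\log_2N\rfloor$. Take all binary
words of length $k$, and replace $N-2^k$ of them by their two one-letter
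extensions. These $N$ words are the nodes, and every word of length at
least $k+1$ has exactly one node as a prefix. Node $w$ receives weight
$1/2$ from each of the nodes that are prefixes of $0w$ and $1w$. For
$N=2^k$ this is the de Bruijn graph, whose use for linear consensus is
known \cite{Delvenne}.

Nodes that share their first $k$ letters have the same inputs. Nodes
that share their first $l<k$ letters have corresponding inputs that
share $l+1$ letters. The network therefore collapses within $k+1$ steps.
Prepending the letters of a node, last letter first, traces a path back
to it from any other node, which gives strong connectivity. Only the two
constant words have loops. Finally, a node feeds only those nodes that
begin with its word minus the first letter, and there are at most four
of them. This proves (R3).

By (R2), self feedback cannot be removed at unlimited gain. The trace
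does not show how much is lost without it, since it gives only
$\Gamma_c\le N-1$. The next result gives a bound that is independent of
$N$.

\medskip
(R4): \emph{Consider networks of in-degree $d\ge2$, with any weights and
delays. (a) Without self feedback,}
\begin{equation}
\Gamma_c\le8(2^d-1).\label{main}
\end{equation}
\emph{(b) If $\Gamma_c=\infty$, then $\max_iG_{ii}\ge2^{1-d}$.
(c) For every $N\ge2^d$, there is a strongly connected network without
self feedback that has $\Gamma_c\ge2^d-1$, and one with
$\max_iG_{ii}=2^{1-d}$ that has $\Gamma_c=\infty$.}
\medskip

Parts (a) and (b) follow from one inequality. We claim that some node
$z$, with $n$ inputs other than itself, satisfies
\begin{equation}
1\le2^nG_{zz}+8\,\theta(G)\,(2^n-1).\label{key}
\end{equation}
A loop is a fixed point of the map that sends a node to its set of
inputs. Equation \ref{key} may thus be viewed as a weighted analogue of
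Nadler's fixed point theorem for set-valued contractions \cite{Nadler}.

Let $D$ be a metric with $W_D(G_i,G_j)\le\rho D_{ij}$ for all $i,j$. We
locate $z$ by following concentrations of weight to smaller and smaller
scales. Take $R_0>\max D$ and $R_t=2^{-t}R_0$ for integers $t\ge0$. For
each node $a$, define the tent function
\[
\phi^{a,t}_k=\max(0,\,1-D_{ak}/R_t).
\]
Start at any node $z_0$. Given $z_t$, let $U_t$ be the set of nodes at
distance less than $R_t$ from $z_t$, and let $z_{t+1}$ maximize
$G_{z_t}\cdot\phi^{a,t+1}$ over $a\in U_t$. Once $R_t$ is below the
smallest positive distance, the sequence stays at one node $z$, and
$U_t=\{z\}$.

Summing the steps gives $D_{z_tz}\le2R_t=4R_{t+1}$. Since
$R_{t+1}\phi^{a,t+1}\in\mathcal L_D$, Eq.~\ref{W} yields
\[
|(G_{z_t}-G_z)\cdot\phi^{a,t+1}|\le4\rho
\]
for every $a$. We use this twice, together with the choice of $z_{t+1}$.
For every $a\in U_t$,
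\begin{equation}
\begin{aligned}
G_{za}&\le G_z\cdot\phi^{a,t+1}
\le G_z\cdot\phi^{z_{t+1},t+1}+8\rho\\
&\le\sum_{k\in U_{t+1}}G_{zk}+8\rho .
\end{aligned}\label{step}
\end{equation}
Every node lies in $U_0$, so each $a\ne z$ has a last index $t(a)$ at
which $a\in U_t$. List the $n$ inputs $a\ne z$ of $z$ in order of
nonincreasing $t(a)$. Any input in $U_{t(a)+1}$ is either $z$ or comes
before $a$ in the list. Let $S_j$ be $G_{zz}$ plus the weights of the
first $j$ inputs. Equation \ref{step} at $t=t(a)$ gives
\[
S_j\le2S_{j-1}+8\rho,\qquad S_0=G_{zz},\qquad S_n=1 .
\]
Hence $1\le2^nG_{zz}+8\rho(2^n-1)$. Letting $\rho\to\theta(G)$ along a
sequence on which $z$ is constant proves Eq.~\ref{key}.

Without self feedback we have $G_{zz}=0$ and $n\le d$, and (a) follows
from $\theta\ge\theta(G)$. If $\theta=0$, then $G_{zz}\ge2^{-n}>0$. The
loop uses one of the $d$ inputs, so $n\le d-1$, which gives (b). Because
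the bound concerns $\theta(G)$, every larger gain than that in
Eq.~\ref{main} admits a \emph{stable} unsynchronized state.

For (c), we put geometric weights on a link pattern like that of the
Kademlia routing scheme \cite{Kademlia}. The nodes are the binary words
$w=w_1\cdots w_k$. Fix $0\le s\le2^{-k}$, and put
\[
\lambda=\frac{1-2^ks}{2^k-1}.
\]
Node $w$ has self feedback $s$. For each $l=1,\dots,k$, it receives
weight $2^{k-l}(s+\lambda)$ from
\[
w_1\cdots w_{l-1}\,(1-w_l)\,0\cdots0 .
\]
The weights sum to one, and there is one delay. Correcting the first
wrong letter repeatedly leads from any word to any other, so the network
is strongly connected.

If $w$ and $w'$ first differ at letter $l$, put $D_{ww'}=\delta^l$,
where $0<\delta<1$. Their links of index below $l$ coincide. Let $V$ and
$V'$ be the sets of words that share their first $l$ letters with $w$
and $w'$, respectively. Node $w$ receives $2^{k-l}(s+\lambda)$ from
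$V'$, and from $V$ it receives
\[
s+(2^{k-l}-1)(s+\lambda)=2^{k-l}(s+\lambda)-\lambda .
\]
For $w'$ the two amounts are exchanged. So only weight $\lambda$ has to
be moved between $V$ and $V'$, over distance $\delta^l$. The rest moves
inside $V$ or $V'$, over distance at most $\delta^{l+1}$. Thus
$TD\le(\lambda+\delta)D$, and $\theta\le\lambda$. The choices $k=d$,
$s=0$ and $k=d-1$, $s=2^{-k}$ give the two networks in (c), with $2^k$
nodes.

It remains to add nodes one at a time. Every node has exactly $d\ge2$
inputs, so some node feeds at least two nodes. Replace it by two copies
with identical inputs, and divide its outgoing links between them,
giving each at least one. The in-degrees and the weights of the loops
are unchanged. Every old path can be traced backward from either copy of
its endpoint, and each copy feeds some node, so strong connectivity is
kept.

If $TD\le\rho D$ in the old network, give the new one the metric
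$D'=D+\delta D^0$, with $D=0$ between the copies. Then $TD'=0$ between
the copies, and the old plans give $TD'\le\rho D+\delta$ for all other
pairs. Letting $\delta\to0$ shows that $\theta$ does not increase. This
proves (R4).

Unequal weights are essential for this exponential growth. Suppose that
there are no loops and that all nonzero weights equal $1/d$. Given a
metric, take a shortest link, from $j$ to $i$. Any plan from $G_i$ to
$G_j$ moves the weight $1/d$ at $j$ to inputs of $j$, over distance at
least $D_{ij}$. Hence $\Gamma_c\le d$.

To illustrate the global results, consider Ikeda oscillators
\cite{Ikeda},
\[
\dot x_i=-x_i+\beta\sum_jG_{ij}\sin[x_j(t-\tau)+\varphi].
\]
The node $\dot x=-x+\beta u$, $y=\sin(x+\varphi)$ satisfies (H2) with
$\Gamma=|\beta|$. On the networks of (R3), all solutions therefore
synchronize isochronally, for every $N$, $\beta$ and $\tau$. Without
self feedback, ten inputs per node suffice for all $|\beta|<1023$ and
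all $N\ge1024$. In both cases the synchronous motion obeys the scalar
Ikeda equation with the full feedback strength $\beta$.

As a second application, consider the pump coupled lasers of \cite{SS},
\begin{equation}
\dot x=-y-\epsilon x(a+by)+\kappa_0u,\qquad\dot y=x(1+y),\label{laser}
\end{equation}
where $x$ and $y$ are the carrier and intensity fluctuations and
$\kappa_0$ is the total input strength. We do not claim (H2) here, and
positive transverse exponents were found for some $\epsilon$ in
\cite{SS}. The local analysis given there nevertheless carries over to
every collapsible network, by the triangular argument familiar from
\cite{NM}.

Take a synchronous orbit that is typical for a compactly supported
ergodic invariant measure. Let $J(t)$ be the Jacobian of the isolated
laser along it, and let $\lambda_0$ be the largest exponent of
$\dot\eta=J(t)\eta$. By the multiplicative ergodic theorem
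\cite{Arnold}, for each $\delta>0$ the propagator from $s$ to
$t\ge s\ge0$ has norm at most
$C_\delta e^{(\lambda_0+\delta)(t-s)+\delta s}$. If $i\sim_1j$, the
linearized difference $\eta_{ij}$ obeys $\dot\eta=J\eta$ exactly. If
$i\sim_{k+1}j$, it obeys the same equation, forced by delayed
differences between nodes equivalent under $\sim_k$. Variation of
constants and induction give
$\eta_{ij}=O(e^{(\lambda_0+k\delta)t})$ whenever $i\sim_kj$. The largest
transverse exponent is therefore exactly $\lambda_0$. In particular, $N$
lasers with $2N$ links and $\kappa_0=3\kappa$ have the same synchronous
dynamics and the same largest transverse exponent as the three globally
coupled lasers of \cite{SS}.

The sum of the two exponents of $\dot\eta=J\eta$ can also be found
exactly. Suppose that $x$ and $\ln(1+y)$ are bounded on the orbit and
that $\kappa_0\ne1$. Averaging $d\ln(1+y)/dt=x$ over time gives
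$\langle x\rangle=0$. Averaging $\dot y$ then gives
$\langle xy\rangle=0$, and averaging $\dot x$ gives
$(\kappa_0-1)\langle y\rangle=0$. Since
$\operatorname{tr}J=x-\epsilon(a+by)$,
\begin{equation}
\lambda_1+\lambda_2=-\epsilon a .
\end{equation}
In \cite{SS} the sum was given as $-\epsilon(a+b\langle y\rangle)$, with
$\langle x\rangle=0$ assumed on numerical evidence.

In summary, the global synchronization threshold of a delay-coupled
network is the inverse of its best transport contraction ratio. For
large strongly connected networks of in-degree $d$, it is asymptotically
at most $\sqrt d$ with symmetric weights. Its best value is of order
$2^d$ with directed links and no self feedback, and it is infinite with
$d=2$ and two feedback loops. The threshold is exact for the whole class
(H2). The nodes that show this depend on the network and may have high
dimension, so a particular oscillator can synchronize beyond it. Noise,
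parameter mismatch and the borderline case $\Gamma=\Gamma_c$ have not
been treated. It also remains open whether the factor 8 in
Eq.~\ref{main} can be replaced by 1.

\end{document}
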